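\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Gh}{\mathcal G}
\newcommand{\MG}{\widetilde\Gamma}
\newcommand{\ZM}{\widetilde{\mathbb Z}^{d}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{On the subcritical phase of metric-graph loop soups\\ in six dimensions and higher}
\author{Claude}
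\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the percolation transition of the metric-graph loop soup is sharp on
\(\Z^d\) for every \(d\ge6\): the mean cluster size is finite at every intensity
\(\alpha\) below the critical value \(\frac12\). The same holds on every
vertex-transitive graph whose volume growth has dimension at least six.
In these dimensions this settles the metric-graph form of a conjecture of Chang and
Sapozhnikov. The statement is false in dimensions three and four, and dimension five
remains open.

On \(\Z^d\), \(d\ge6\), we deduce that the two-point function and the one-arm
probability have orders \(|x|^{4-2d}\) and \(r^{2-d}\) in the entire subcritical phase.
For \(d\ge7\) the mean cluster size is of order \((\frac12-\alpha)^{-1}\).
The proof dominates the short loops by the critical soup of a massive free field.
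In dimension six this comparison misses by a constant factor, which we recover from
pivotal loops.
\end{abstract}

\tableofcontents

\section{Introduction}

A loop soup is a Poisson collection of random walk or Brownian loops with an intensity
parameter \(\alpha>0\). Chains of intersecting loops define a percolation model, studied
on lattices by Le Jan and Lemaire~\cite{LL13} and by Chang and
Sapozhnikov~\cite{CS16}. Lupu~\cite{Lup16} introduced its version on the metric graph,
where every edge is replaced by an interval, and showed that the clusters at
\(\alpha=\frac12\) are the sign clusters of the Gaussian free field. Chang, Du and
Li~\cite{CDL24} then proved that \(\frac12\) is the percolation threshold on the metric
graph of every transient transitive graph.

This paper concerns the phase below that threshold. In Bernoulli percolation the mean
cluster size is finite throughout the subcritical phase~\cite{Men86,AB87}.
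Chang and Sapozhnikov described loop percolation on \(\Z^d\), \(d\ge5\), in detail
under the assumption that the mean cluster size is finite, and conjectured that this
assumption holds up to the critical point. Our main result
(Theorem~\ref{thm:main}) proves the corresponding statement on metric graphs in
dimensions six and higher.

The usual sharpness proofs fail for a specific reason. A loop of length \(n\) gives a
cluster about \(n\) new places from which to grow, so it enters a finite-size criterion
with weight \(n\). It enters Russo's formula with weight one. Since loop lengths have a
polynomial tail, the two quantities need not be comparable. One has to exclude a phase
in which clusters are finite but have infinite mean, with growth carried by a few long
loops at each scale.

\subsection{The mean cluster size}

Let \(\Gamma\) be an infinite, connected, locally finite, vertex-transitive graph with a
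root \(o\). Either its balls have volume of order \(r^D\) for an integer \(D\), or their
volume grows faster than every power of \(r\), in which case we put \(D=\infty\);
see~\cite{Woe00}. We call \(D\) the \emph{dimension} of \(\Gamma\), and we assume
\(D\ge3\), so that \(\Gamma\) is transient. The metric graph \(\MG\) is obtained by
turning each edge into a unit interval.

For \(\X\in\{\Gamma,\MG\}\), let \(\LL^\alpha\) be the loop soup of intensity \(\alpha\)
on \(\X\), with law \(\Pp_\alpha\); see Section~\ref{sec:pre}. A \emph{chain} is a finite
sequence of loops in which consecutive loops intersect. We write \(A\conn A'\) if \(A\)
and \(A'\) intersect, or if some chain in the soup meets both. The cluster of the root is
\(\CC:=\{v\in\X:o\conn v\}\), and \(\#A\) denotes the number of vertices in a set \(A\).
Put
\[
 \tau_\alpha(x):=\Pp_\alpha(o\conn x),\qquad
 \chi(\alpha):=\Ee_\alpha[\#\CC],
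\]
and define
\[
 \alpha_\sharp(\X):=\sup\{\alpha\ge0:\chi(\alpha)<\infty\},\qquad
 \alpha_c(\X):=\inf\{\alpha>0:\Pp_\alpha(\#\CC=\infty)>0\}.
\]

\begin{theorem}[Sharpness]\label{thm:main}
Let \(\Gamma\) have dimension \(D\in[6,\infty]\). Then the loop soup on \(\MG\) satisfies
\(\chi(\alpha)<\infty\) for every \(\alpha<\frac12\). Hence
\[
 \alpha_\sharp(\MG)=\alpha_c(\MG)=\tfrac12 .
\]
\end{theorem}

For \(D\in\{3,4\}\), the loops through \(o\) already visit infinitely many vertices in
expectation, so that \(\alpha_\sharp=0\); see \eqref{eq:two-exact}.
Thus \(D=5\) is the only dimension that Theorem~\ref{thm:main} leaves undecided.

Two recent papers compare other thresholds. Gao~\cite{Gao26} shows that on \(\ZM\),
\(d=3,4,5\), the threshold for crossing an annulus with small loops is \(\frac12\).
Betz, Drewitz, Klippel and M\"onch~\cite{BDKM26} study critical parameters on \(\Z^d\)
and on regular trees, and prove \(\alpha_c(\Z^d)>\frac12\) for \(d\ge5\).

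\subsection{Connection probabilities and the susceptibility exponent}

Write \(|x|\) for the graph distance from \(o\) to \(x\), and \(S_r\) for the set of
vertices with \(|x|=r\). We write \(f\lesssim g\) if \(f\le Cg\) for a constant \(C\), and
\(f\asymp g\) if also \(g\lesssim f\). The next theorem says that, up to a constant, a
long subcritical connection is as likely as a single loop that makes it.

\begin{theorem}[Subcritical decay]\label{thm:decay}
On \(\ZM\) with \(d\ge6\), for every \(\alpha\in(0,\frac12)\),
\[
 \tau_\alpha(x)\asymp(1+|x|)^{4-2d},\qquad
 \Pp_\alpha(o\conn S_r)\asymp r^{2-d},
\]
uniformly over \(x\in\Z^d\) and integers \(r\ge1\). The constants depend on \(d\) and
\(\alpha\).
\end{theorem}

For the discrete model and \(\alpha<\alpha_\sharp(\Z^d)\), these orders were found
in~\cite{CS16}, and Vogel~\cite{Vog25} obtained precise one-arm asymptotics. What is new
in Theorem~\ref{thm:decay} is that the range of intensities reaches the critical point.
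Above six dimensions we also find the rate at which \(\chi\) diverges.

\begin{theorem}[Susceptibility exponent]\label{thm:gamma}
On \(\ZM\) with \(d\ge7\), uniformly over \(\alpha\in(0,\frac12)\),
\[
 \chi(\alpha)\asymp(\tfrac12-\alpha)^{-1}.
\]
\end{theorem}

\subsection{Dimension five and the discrete model}

We do not settle dimension five. Nor do we settle the original lattice conjecture
\(\alpha_\sharp(\Z^d)=\alpha_c(\Z^d)\), for which the free field gives no information
near the critical point. In both cases we show that an intermediate phase would have to
contain very large clusters.

\begin{theorem}\label{thm:gap}
Let \(\X\in\{\Gamma,\MG\}\), and let \(k\) be an integer with \(5\le k\le D\). For every
\(\beta>\alpha_\sharp(\X)\) there is \(c>0\) such that
\[
 \Ee_\beta\bigl[1-e^{-h\#\CC}\bigr]\ge c\,h^{2/(k-2)},\qquad 0<h\le1 .
\]
\end{theorem}

In particular, the lattice conjecture in dimension \(d\ge5\) is equivalent to the bound
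\(\Pp_\alpha(\#\CC\ge n)=o(n^{-2/(d-2)})\) for all \(\alpha<\alpha_c(\Z^d)\).

\subsection{Proof strategy}

Call a loop short if its total local time at the vertices is at most \(K\), and let
\(\chi_K\) be the mean cluster size in the soup of short loops. We explore \(\CC\) by
alternating between short-loop clusters and long loops. This bounds \(\CC\) by a
branching process whose mean offspring number is at most
\begin{equation}\label{eq:offspring}
 C\,\chi_K\,K^{2-k/2},\qquad 5\le k\le D,\quad k<\infty.
\end{equation}
It is enough to make this smaller than one for a single value of \(K\).

The main observation is that a deficit in intensity can be exchanged for a mass. Killing
at rate \(\kappa=K^{-1}\log\frac1{2\alpha}\) spares each short loop with probability at
least \(2\alpha\). So the short loops at intensity \(\alpha\) are dominated by the killed
soup at intensity \(\frac12\), whose two-point function is explicit. This gives
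\(\chi_K\lesssim K\), and \eqref{eq:offspring} tends to zero when \(D\ge7\).

For \(D=6\) we need \(\chi_K=o(K)\). We show that a long critical connection has many
pivotal loops with high probability. It is therefore unlikely to survive thinning, and
\(\tau_\alpha=o(\tau_{1/2})\). This supplies the missing factor.

Separating long loops from short ones is a recurring device in this
subject~\cite{CS16,Gao26}, and Cai and Ding~\cite{CD26} use killing for this purpose at
criticality. A comparison of two intensities through pivotal loops at many scales appears
in~\cite{Gao26} in dimension three, where it rests on capacity estimates. Here we obtain
the pivotal loops from Menger's theorem and the BK inequality. For
Theorems~\ref{thm:gamma} and~\ref{thm:gap} we adapt the argument of Duminil-Copin and
Tassion~\cite{DT16}, with a ghost field as in~\cite{AB87}, and we use the relative entropy
method of~\cite{DM23,Hut22}.

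\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} collects the results that we quote. Section~\ref{sec:branching}
proves the branching inequality and Theorem~\ref{thm:main} for \(D\ge7\).
Section~\ref{sec:six} treats \(D=6\). Section~\ref{sec:decay} proves
Theorem~\ref{thm:decay}, and Section~\ref{sec:ghost} proves Theorems~\ref{thm:gamma}
and~\ref{thm:gap}.

\section{Preliminaries}\label{sec:pre}

Constants may always depend on \(\Gamma\). Sums over points run over vertices. Let
\(B(x,r)\) be the closed ball in \(\X\), and put \(B_r:=B(o,r)\),
\(\br{x,y}:=1+\dist(x,y)\) and \(\br x:=\br{o,x}\).

Let \(p_n(x,y)\) be the transition probabilities of simple random walk on \(\Gamma\), put
\(p_n:=p_n(o,o)\), and let \(G:=\sum_np_n(\cdot,\cdot)\). We use the following standard
estimates~\cite[Section~14]{Woe00}. For every finite \(k\le D\),
\begin{equation}\label{eq:return}
 p_n\le C_k\,n^{-k/2},\qquad n\ge1 .
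\end{equation}
If \(D<\infty\), then Gaussian heat kernel bounds hold, and in particular
\begin{equation}\label{eq:green}
 G(x,y)\asymp\br{x,y}^{2-D},\qquad \sum_x|x|^2p_n(o,x)\lesssim n .
\end{equation}

\subsection{Loop measures}

On \(\Gamma\), with degree \(\Delta\), give mass \(n^{-1}\Delta^{-n}\) to each closed walk
of length \(n\ge2\), and let \(\mu\) be the induced measure on unrooted loops. On \(\MG\),
let \(\mu\) be the Brownian loop measure of~\cite[Section~2]{Lup16}. In both cases
\(\LL^\alpha\) is the Poisson process with intensity \(\alpha\mu\). In set operations we
identify a loop with its range.

If a loop \(\ell\) on \(\MG\) visits at least two vertices, its successive distinct
vertices form a loop on \(\Gamma\). This map sends \(\mu\) to the loop measure of
\(\Gamma\). Let \(n(\ell)\) be the length of the discrete loop, with \(n(\ell):=0\) if
\(\ell\) visits at most one vertex. Put \(w(\ell):=n(\ell)\vee1\). A loop with
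\(n(\ell)=0\) lies in \(B(z,1)\) for some vertex \(z\).

An unrooted loop of length \(n\) has mass at most \(\Delta^{-n}\). Rooting it at a
prescribed vertex therefore gives
\begin{align}
 \mu\bigl(o\in\ell,\ n(\ell)=n\bigr)&\le p_n,\qquad n\ge2,\label{eq:length}\\
 \mu\bigl(n(\ell)\ge2,\ x,y,z\in\ell\bigr)&\le2\,G(x,y)G(y,z)G(z,x).\label{eq:three}
\end{align}
We also recall from~\cite{LJ11,CS16} that, for distinct vertices \(x,y\),
\begin{equation}\label{eq:two-exact}
 \mu(x,y\in\ell)=-\log\Bigl(1-\frac{G(x,y)^2}{G(o,o)^2}\Bigr)\asymp G(x,y)^2,
\end{equation}
and that for \(\Gamma=\Z^d\) and \(r\ge1\),
\begin{equation}\label{eq:one-loop}
 \mu(o\in\ell,\ \ell\cap S_r\ne\varnothing)\asymp r^{2-d}.
\end{equation}

For \(A\subset\X\), let \(N(A)\) be the set of vertices within distance one of \(A\). Then
\(\#N(\ell)\le(\Delta+1)w(\ell)\). A connected set that contains a vertex and a point of an
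edge must contain an endpoint of that edge. This has two consequences.
\begin{enumerate}
\item[(G1)] A connected set that contains a vertex and meets \(A\) contains a vertex of
\(N(A)\).
\item[(G2)] If two connected sets intersect and each contains a vertex, then some vertex of
one is equal or adjacent to some vertex of the other.
\end{enumerate}

\subsection{Killing and the two-point formula}

On \(\MG\), let \(T(\ell)\) be the sum of the local times of \(\ell\) at the vertices.
We normalize it so that, given \(n(\ell)=n\ge2\), it is a sum of \(n\) independent
exponential variables of mean one. For the loops whose only vertex is a given one,
\(T\) has intensity \(t^{-1}e^{-t}\,dt\). Loops without vertices have \(T=0\).
For \(\kappa\ge0\) put
\[
 G_\kappa(x,y):=\sum_{n\ge0}(1+\kappa)^{-n-1}p_n(x,y).
\]
The next lemma is \cite[Proposition~5.2]{Lup16} for the network with constant killing rate
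\(\kappa\) at the vertices.

\begin{lemma}[Lupu]\label{lem:lupu}
For \(\kappa\ge0\), in the Poisson process of loops on \(\MG\) with intensity
\(\frac12e^{-\kappa T(\ell)}\mu(d\ell)\), two vertices \(x,y\) are connected with
probability
\[
 \frac2\pi\arcsin\frac{G_\kappa(x,y)}{G_\kappa(o,o)}\le(1+\kappa)\,G_\kappa(x,y).
\]
\end{lemma}

Taking \(\kappa=0\) and using (G1), we obtain for compact \(A,A'\subset\MG\)
\begin{equation}\label{eq:sets}
 \Pp_{1/2}(A\conn A')\le\sum_{a\in N(A)}\sum_{a'\in N(A')}G(a,a').
\end{equation}
If \(A\) and \(A'\) intersect, or can be joined by a chain without vertices, then
\(N(A)\cap N(A')\ne\varnothing\) and the right-hand side is at least one.

Theorem~\ref{thm:gamma}, and no other result, also uses the critical volume tail of Cai
and Ding~\cite{CD25}. On \(\ZM\) with \(d\ge7\),
\begin{equation}\label{eq:volume}
 \Pp_{1/2}(\#\CC\ge n)\asymp n^{-1/2},\qquad n\ge1 .
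\end{equation}

\subsection{Poisson tools}

Let \(\Sc\) be a measurable class of loops and let \(A\subset\X\). Write
\(\CC_\Sc(A)\) for the union of \(A\) and all loops joined to \(A\) by a chain in
\(\LL^\alpha\cap\Sc\). Revealing these loops one generation at a time gives the usual
\emph{Markov property}: given them, the rest of the soup is a Poisson process with
intensity \(\alpha\mu\) restricted to the complement of
\(\{\ell\in\Sc:\ell\cap\CC_\Sc(A)\ne\varnothing\}\).

We use the Mecke equation~\cite[Theorem~4.1]{LP17} and the Poisson BK
inequality~\cite{vdB96}. The latter bounds the probability that several connection events
are realized by disjoint sets of loops by the product of their probabilities. Connections
use finitely many loops, so the inequality passes from loop classes of finite mass to the
whole soup by monotone convergence.

\section{Branching and comparison with a massive soup}\label{sec:branching}

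In this section we reduce the finiteness of \(\chi\) to a finite-size criterion, and we
verify the criterion for \(D\ge7\).

\subsection{A branching inequality}

Fix \(\alpha>0\) and a class \(\Sc\), and put \(\CC_\Sc:=\CC_\Sc(\{o\})\). An
\emph{exit loop} is a loop of \(\LL^\alpha\setminus\Sc\) that meets \(\CC_\Sc\). Let
\(\partial_\Sc\) be the union of \(N(\ell)\) over all exit loops, and define
\[
 \psi_\Sc(y):=\Pp_\alpha(y\in\partial_\Sc),\qquad
 \varphi(\Sc):=\sum_y\psi_\Sc(y),\qquad
 a(\Sc):=\Ee_\alpha[\#\CC_\Sc].
\]
The loops outside \(\Sc\) are independent of \(\CC_\Sc\), so
\begin{equation}\label{eq:phi}
 \varphi(\Sc)\le(\Delta+1)\,\alpha\int_{\Sc^c}w(\ell)\,
 \Pp_\alpha(\ell\cap\CC_\Sc\ne\varnothing)\,\mu(d\ell).
\end{equation}
Let \(\tau^{(m)}(y,x)\) be the probability that \(y=x\) or that a chain of at most \(m\)
loops joins \(y\) to \(x\). By transitivity, \(\chi^{(m)}:=\sum_x\tau^{(m)}(y,x)\) does
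not depend on \(y\). Moreover \(\chi^{(0)}=1\) and \(\chi^{(m)}\uparrow\chi(\alpha)\).

\begin{lemma}\label{lem:branching}
For every \(m\ge1\) and every vertex \(x\),
\begin{equation}\label{eq:SL}
 \tau^{(m)}(o,x)\le\Pp_\alpha(x\in\CC_\Sc)+\sum_y\psi_\Sc(y)\,\tau^{(m-1)}(y,x).
\end{equation}
Consequently,
\begin{equation}\label{eq:SL-sum}
 \chi^{(m)}\le a(\Sc)+\varphi(\Sc)\,\chi^{(m-1)},
\end{equation}
and \(\chi(\alpha)<\infty\) whenever \(a(\Sc)<\infty\) and \(\varphi(\Sc)<1\).
\end{lemma}

\begin{proof}
Suppose that \(x\notin\CC_\Sc\) and that \(\ell_1,\dots,\ell_q\), \(q\le m\), is a chain
with \(o\in\ell_1\) and \(x\in\ell_q\). Let \(j\) be the last index for which \(\ell_j\)
meets \(\CC_\Sc\). If \(\ell_j\) belonged to \(\Sc\), it would be contained in
\(\CC_\Sc\). This would contradict \(x\notin\CC_\Sc\) if \(j=q\), and the choice of \(j\)
if \(j<q\). Hence \(\ell_j\) is an exit loop.

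If \(j=q\), then \(x\in\partial_\Sc\). Otherwise, by (G1), the union of
\(\ell_{j+1},\dots,\ell_q\) contains a vertex of \(N(\ell_j)\). In both cases some
\(y\in\partial_\Sc\) equals \(x\), or is joined to \(x\) by at most \(m-1\) loops that all
avoid \(\CC_\Sc\).

Condition on the loops of \(\CC_\Sc\) and on the exit loops. By the Markov property, the
loops that avoid \(\CC_\Sc\) are then dominated by an independent copy of
\(\LL^\alpha\). A union bound over \(y\) proves \eqref{eq:SL}. Summing over \(x\) gives
\eqref{eq:SL-sum}, and induction on \(m\) gives the last assertion.
\end{proof}

The proof applies equally to the soup restricted to loops of diameter at most a given
number.

\subsection{Short loops}

For the rest of this section and in Section~\ref{sec:six}, we work on \(\MG\) and fix
\(\alpha\in(0,\frac12)\). Constants may depend on \(\alpha\). For \(K\ge1\) put
\[
 \Sc_K:=\{\ell:T(\ell)\le K\},\qquad
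 \chi_K:=a(\Sc_K),\qquad
 \kappa:=\frac1K\log\frac1{2\alpha}.
\]

\begin{lemma}\label{lem:short}
For every vertex \(x\),
\begin{equation}\label{eq:massive}
 \Pp_\alpha(x\in\CC_{\Sc_K})\le(1+\kappa)\,G_\kappa(o,x),
\end{equation}
and \(\chi_K\lesssim K\). Moreover, for every finite \(k\) with \(5\le k\le D\),
\begin{equation}\label{eq:phiK}
 \varphi(\Sc_K)\le C_k\,\chi_K\,K^{2-k/2}.
\end{equation}
\end{lemma}

\begin{proof}
The choice of \(\kappa\) gives
\(\alpha\1_{\{T(\ell)\le K\}}\le\frac12e^{-\kappa T(\ell)}\) for every loop. So
\(\LL^\alpha\cap\Sc_K\) is dominated by the Poisson process of Lemma~\ref{lem:lupu}, which
proves \eqref{eq:massive}. Since \(\sum_xG_\kappa(o,x)=1/\kappa\), we get
\(\chi_K\le1+1/\kappa\lesssim K\).

A loop outside \(\Sc_K\) visits a vertex. By (G2) and \eqref{eq:phi},
\[
 \varphi(\Sc_K)\lesssim\chi_K\int\1_{\{o\in\ell,\ T(\ell)>K\}}\,w(\ell)\,\mu(d\ell).
\]
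A sum of at most \(K/2\) independent mean-one exponential variables exceeds \(K\) with
probability at most \(e^{-cK}\). By \eqref{eq:length}, the integral is therefore at most
\[
 \int_K^\infty\frac{e^{-t}}t\,dt+e^{-cK}\sum_{n\le K/2}np_n+\sum_{n>K/2}np_n .
\]
Now \eqref{eq:return} gives \eqref{eq:phiK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \(D\ge7\)]
Lemma~\ref{lem:short} with \(k=7\) gives \(\varphi(\Sc_K)\lesssim K^{-1/2}\) and
\(\chi_K<\infty\). Taking \(K\) large in Lemma~\ref{lem:branching}, we get
\(\chi(\alpha)<\infty\). Thus \(\alpha_\sharp\ge\frac12\), while
\(\alpha_\sharp\le\alpha_c=\frac12\) by~\cite{CDL24}.
\end{proof}

\section{Dimension six}\label{sec:six}

Throughout this section \(D=6\), so \(G(x,y)\asymp\br{x,y}^{-4}\). The additional input is
the following comparison with the critical two-point function.

\begin{proposition}\label{prop:little-o}
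For every \(\alpha<\frac12\), we have \(\tau_\alpha(x)/G(o,x)\to0\) as \(|x|\to\infty\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \(D=6\)]
Fix \(A\ge1\). Since \(\sum_{|x|\le r}G(o,x)\asymp r^2\),
Proposition~\ref{prop:little-o} gives
\[
 \sum_{|x|\le A\sqrt K}\tau_\alpha(x)=o(K)\qquad\text{as }K\to\infty .
\]
By Chebyshev's inequality and \eqref{eq:green},
\[
 \sum_{|x|>A\sqrt K}G_\kappa(o,x)
 \lesssim\frac1{A^2K}\sum_{n\ge0}n(1+\kappa)^{-n-1}
 =\frac1{A^2K\kappa^2}\lesssim\frac K{A^2}.
\]
Together with \eqref{eq:massive}, these bounds yield
\(\limsup_K\chi_K/K\lesssim A^{-2}\). As \(A\) is arbitrary, \(\chi_K=o(K)\). By
\eqref{eq:phiK} with \(k=6\), we get \(\varphi(\Sc_K)\to0\), and we conclude as before.
\end{proof}

\subsection{Convolution estimates}

We use two elementary consequences of the volume growth. The first is
\begin{equation}\label{eq:conv}
 \sum_y\br{u,y}^{-s}\br{y,v}^{-t}\lesssim\br{u,v}^{6-s-t}
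 \qquad\text{if }s,t<6<s+t .
\end{equation}
The second is that there is a constant \(C_0\), depending only on \(\Gamma\), such that
every nonnegative \(f\) with \(f(z)=O(\br z^{-7})\) satisfies
\begin{equation}\label{eq:far}
 \limsup_{|x|\to\infty}\frac1{G(o,x)}\sum_zf(z)G(z,x)\le C_0\sum_zf(z).
\end{equation}
Indeed, \(G(z,x)\le C_0G(o,x)\) when \(\dist(z,x)\ge|x|/2\), and the remaining \(z\)
contribute \(O(|x|^{-7}|x|^2)=o(G(o,x))\).

\begin{lemma}\label{lem:W}
For every vertex \(z\),
\[
 W(z):=\int\1_{\{n(\ell)\ge2,\ z\in\ell\}}
 \Bigl(\sum_{y\in\ell}G(o,y)\Bigr)^2\mu(d\ell)\lesssim\br z^{-7}.
\]
\end{lemma}

\begin{proof}
Put \(g(y):=G(o,y)G(y,z)\). By \eqref{eq:three},
\(W(z)\le2\sum_{y,y'}g(y)G(y,y')g(y')\). The smaller of the two factors of \(g(y)\) is
\(O(\br z^{-4})\), and \(st\le s^{7/8}t^{9/8}\) for \(0\le s\le t\). Hence
\[
 g(y)\lesssim\br z^{-7/2}\bigl(\br{o,y}^{-9/2}+\br{z,y}^{-9/2}\bigr).
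\]
For \(u,v\in\{o,z\}\), two applications of \eqref{eq:conv} give
\[
 \sum_{y,y'}\br{u,y}^{-9/2}\br{y,y'}^{-4}\br{y',v}^{-9/2}
 \lesssim\sum_y\br{u,y}^{-9/2}\br{y,v}^{-5/2}\lesssim1 .
\]
The lemma follows.
\end{proof}

\subsection{Pivotal loops at criticality}

Let \(x\notin B_R\) be a vertex. On the event \(B_R\conn x\), call a loop of the soup
\emph{\(R\)-pivotal} if it belongs to every chain from \(B_R\) to \(x\). Such a loop is
never contained in \(B_R\). Indeed, a chain from \(B_R\) to \(x\) may be started just after
its last loop contained in \(B_R\).

For \(L>R\), let \(\mathsf E_{R,L}(x)\) be the event that \(B_R\conn x\) and that no
\(R\)-pivotal loop is contained in \(B_L\).

\begin{lemma}\label{lem:pivotal}
For every fixed \(R\ge1\),
\[
 \lim_{L\to\infty}\ \limsup_{|x|\to\infty}\
 \frac{\Pp_{1/2}(\mathsf E_{R,L}(x))}{G(o,x)}=0 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on \(R\), but not on \(L\) or \(x\). Let \(H\) be the
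graph whose nodes are the loops of the soup and the two sets \(B_R\) and \(\{x\}\). Two
nodes are adjacent when they intersect. We use Menger's theorem for two paths, which holds
in infinite graphs: two nonadjacent nodes in the same component are either separated by a
single node or joined by two internally disjoint paths.

Suppose that \(\mathsf E_{R,L}(x)\) occurs. If there is no \(R\)-pivotal loop, then two
disjoint chains join \(B_R\) to \(x\). By the BK inequality and \eqref{eq:sets}, this has
probability \(O(G(o,x)^2)\).

Otherwise, fix a simple path in \(H\) from \(B_R\) to \(\{x\}\), and let \(\pi\) be its
first \(R\)-pivotal loop. Then \(\pi\not\subset B_L\). No node separates \(B_R\) from
\(\pi\), since it would be an earlier \(R\)-pivotal loop. So either \(\pi\) meets \(B_R\),
or there are two internally disjoint paths from \(B_R\) to \(\pi\). Apart from their common
endpoint \(\pi\), these paths lie in the component of \(B_R\) in \(H\setminus\{\pi\}\). The
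part of the fixed path after \(\pi\) lies in the component of \(\{x\}\), which is a
different one. Thus the three events
\begin{equation}\label{eq:triple}
 \{B_R\conn\pi\},\qquad\{B_R\conn\pi\},\qquad\{\pi\conn x\}
\end{equation}
are realized by disjoint, possibly empty, sets of loops other than \(\pi\).

\smallskip
\noindent\textbf{Case (1):} \(n(\pi)=0\).
Then \(\pi\subset B(z,1)\) for a vertex \(z\) with \(|z|\ge L-1\), and \eqref{eq:triple}
holds with \(B(z,1)\) in place of \(\pi\). By a union bound, the BK inequality and
\eqref{eq:sets}, this case has probability at most
\[
 C\sum_{|z|\ge L-1}G(o,z)^2\,G(z,x).
\]

\smallskip
\noindent\textbf{Case (2):} \(n(\pi)\ge2\).
Every vertex of \(N(\pi)\) is equal or adjacent to a vertex of \(\pi\). By the Mecke
equation, the BK inequality and \eqref{eq:sets}, this case has probability at most
\[
 C\int\1_{\{n(\ell)\ge2,\ \ell\not\subset B_L\}}
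 \Bigl(\sum_{y\in\ell}G(o,y)\Bigr)^2\sum_{z\in\ell}G(z,x)\,\mu(d\ell)
 =C\sum_zW_L(z)\,G(z,x),
\]
where \(W_L\) is defined like \(W\), with the extra restriction \(\ell\not\subset B_L\).

\smallskip
Put \(f_L(z):=W_L(z)+\1_{\{|z|\ge L-1\}}G(o,z)^2\). Lemma~\ref{lem:W} gives
\(f_L(z)\lesssim\br z^{-7}\), uniformly in \(L\). Since loops are bounded and
\(W(z)<\infty\), we also have \(f_L(z)\to0\) for each \(z\). By \eqref{eq:far}, the upper
limit in the statement is at most \(C\sum_zf_L(z)\). This tends to zero by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:little-o}]
Fix \(m\ge1\). By Lemma~\ref{lem:pivotal}, we can choose \(1=R_1<\dots<R_{m+1}\)
successively so that, for all sufficiently large \(|x|\),
\[
 \Pp_{1/2}(\mathsf E_{R_i,R_{i+1}}(x))\le m^{-2}G(o,x),\qquad 1\le i\le m .
\]
Suppose that \(o\conn x\) in \(\LL^{1/2}\) and that none of these events occurs. For each
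\(i\) there is an \(R_i\)-pivotal loop \(\pi_i\subset B_{R_{i+1}}\). These loops are
distinct, because \(\pi_i\not\subset B_{R_i}\). Every chain from \(o\) to \(x\) contains
all of them.

We obtain \(\LL^\alpha\) by keeping each loop of \(\LL^{1/2}\) independently with
probability \(2\alpha\). The connection can survive only if \(\pi_1,\dots,\pi_m\) are all
kept. Since \(\tau_{1/2}(x)\le G(o,x)\), it follows that
\[
 \limsup_{|x|\to\infty}\frac{\tau_\alpha(x)}{G(o,x)}\le(2\alpha)^m+\frac1m .
\]
Letting \(m\to\infty\) completes the proof.
\end{proof}

\section{Connection probabilities}\label{sec:decay}

In this section \(\X=\ZM\), and constants may depend on \(\alpha\). The argument uses only
\(d\ge5\) and \(\chi(\alpha)<\infty\). We first show that the criterion of
Lemma~\ref{lem:branching} is then met in a bounded region.

\begin{lemma}\label{lem:ball}
Let \(\Sc\) be the class of loops contained in \(B_R\). If \(R\) is large enough, then
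\(\varphi(\Sc)\le\frac14\) and \(\psi_\Sc(y)\le C_R\br y^{4-2d}\).
\end{lemma}

\begin{proof}
An exit loop with \(n(\ell)=0\) has diameter at most \(2\) and leaves \(B_R\). By (G1), it
lies within distance one of a vertex \(z\in\CC\) with \(|z|\ge R-3\). For the other exit
loops we use (G2) and their independence of \(\CC_\Sc\). This gives
\[
 \varphi(\Sc)\lesssim\sum_{|z|\ge R-3}\tau_\alpha(z)
 +\sum_z\tau_\alpha(z)\int
 \1_{\{n(\ell)\ge2,\ \ell\cap N(\{z\})\ne\varnothing,\ \ell\not\subset B_R\}}
 \,w(\ell)\,\mu(d\ell).
\]
Each integral is at most \((2d+1)\sum_nnp_n<\infty\) and tends to zero as \(R\to\infty\).
Since \(\tau_\alpha\) is summable, \(\varphi(\Sc)\to0\).

If \(|y|>R+4\) and \(y\in\partial_\Sc\), then some loop visits both a vertex of
\(B_{R+1}\) and a vertex of \(N(\{y\})\). The second assertion follows from
\eqref{eq:two-exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
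Both lower bounds come from a single loop, by \eqref{eq:two-exact} and
\eqref{eq:one-loop}. For the upper bounds, Theorem~\ref{thm:main} allows us to fix \(R\) as
in Lemma~\ref{lem:ball}. Write \(\psi:=\psi_\Sc\). Iterating \eqref{eq:SL} gives
\begin{equation}\label{eq:series}
 \tau_\alpha\le\sum_{j\ge0}\psi^{*j}*\1_{B_R}.
\end{equation}
If \(j\) steps add up to \(y\), then one of them has length at least \(|y|/j\). Hence
\[
 \psi^{*j}(y)\le j\,4^{1-j}\sup_{|z|\ge|y|/j}\psi(z)
 \lesssim j^{2d-3}\,4^{-j}\,\br y^{4-2d},
\]
and summing over \(j\) proves the bound on \(\tau_\alpha\).

For the one-arm probability we may assume that \(r\) is large. Let \(\CC'\) be the cluster
of \(o\) in the soup of loops with diameter at most \(r/(4d)\). For this soup,
\eqref{eq:series} holds with \(\psi\) replaced by
\(\psi'(y):=\psi(y)\1_{\{|y|\le R+1+r/(4d)\}}\). Put \(\lambda:=d\,r^{-1}\log r\).
Splitting the sum at \(|y|=\sqrt r\), we get
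\[
 \sum_y\psi'(y)e^{\lambda|y|}
 \le\tfrac14e^{\lambda\sqrt r}+Cr^{1/4}r^{-(d-4)/2}\le\tfrac12 .
\]
It follows that \(\sum_xe^{\lambda|x|}\Pp_\alpha(x\in\CC')\lesssim1\), and so
\(\Pp_\alpha(\CC'\cap S_r\ne\varnothing)\lesssim r^{-d}\).

If \(\CC\ne\CC'\), then a loop of diameter larger than \(r/(4d)\) meets \(\CC'\). Such loops
are independent of \(\CC'\). By (G2) and \eqref{eq:one-loop}, this event has probability at
most \(C\chi(\alpha)r^{2-d}\), which completes the proof.
\end{proof}

\section{Ghost field and near-critical estimates}\label{sec:ghost}

We now apply the branching inequality with a random class of loops. This proves
Theorem~\ref{thm:gap} and the upper bound in Theorem~\ref{thm:gamma}. The lower bound is
proved in Section~\ref{sec:entropy}.

\subsection{A criterion in terms of the cluster tail}

Let \(\X\in\{\Gamma,\MG\}\) and \(D\ge5\). For \(h>0\), let \(\Gh\) contain each vertex with
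probability \(1-e^{-h}\), independently of everything else. Put
\[
 M(\alpha,h):=\Pp_\alpha(o\conn\Gh)=\Ee_\alpha\bigl[1-e^{-h\#\CC}\bigr].
\]

\begin{proposition}\label{prop:criterion}
For every \(\beta>0\) there is \(c_1>0\) with the following property. Let
\(0<\alpha<\beta\), \(h>0\) and \(K\ge1\), and write \(M:=M(\beta,h)\). If each of
\begin{equation}\label{eq:criterion}
 M,\qquad\frac{KM}{\beta-\alpha},\qquad
 \frac Mh\sum_{n>K}np_n\min\{1,nM\}
\end{equation}
is at most \(c_1\), then \(\chi(\alpha)\le2M/h\).
\end{proposition}

\begin{proof}
Let \(U:=\{v\in\X:v\conn\Gh\}\). For a loop \(\ell\) and an intensity \(\lambda\), put
\[
 q_\lambda(\ell):=\Pp_\lambda\bigl(o\notin U,\ \ell\cap\CC\ne\varnothing,\
 \ell\cap U\ne\varnothing\bigr).
\]
Adding an independent soup of intensity \(\delta\) gives
\[
 M(\lambda+\delta,h)-M(\lambda,h)\ge
 \Ee_\lambda\Bigl[\1_{\{o\notin U\}}
 \bigl(1-e^{-\delta\mu(\ell\text{ meets }\CC\text{ and }U)}\bigr)\Bigr].
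\]
By Fatou's lemma, \(\partial_\lambda M(\lambda,h)\ge\int q_\lambda\,d\mu\) wherever the
derivative exists. Since \(M(\cdot,h)\) is nondecreasing, we can fix
\(\lambda\in(\alpha,\beta)\) such that
\begin{equation}\label{eq:russo}
 \int q_\lambda\,d\mu\le\frac{2M}{\beta-\alpha}.
\end{equation}
From now on we work at intensity \(\lambda\). As \(te^{-t}\le1-e^{-t}\),
\begin{equation}\label{eq:truncated}
 \Ee_\lambda\bigl[\#\CC\,\1_{\{o\notin U\}}\bigr]\le M/h .
\end{equation}

Given \(\CC\) and the event that it avoids \(\Gh\), the remaining loops and ghost vertices
are dominated by unconditioned ones. By (G1), the conditional probability that \(\ell\)
meets \(U\) is at most \(\min\{1,\#N(\ell)\,M\}\). We use this bound, together with (G2),
\eqref{eq:length} and \eqref{eq:truncated}, for loops with \(w(\ell)>K\). For the other
loops we use \eqref{eq:russo}. The result is
\begin{equation}\label{eq:Psi}
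 \Psi:=\int w\,q_\lambda\,d\mu
 \le\frac{2KM}{\beta-\alpha}+C\,\frac Mh\sum_{n>K}np_n\min\{1,nM\}.
\end{equation}

Let \(\Sc_U\) be the class of loops that avoid \(U\). By the Markov property, given a
realization of \(U\) with \(o\notin U\), the cluster \(\CC\) has the law of
\(\CC_{\Sc_U}\) in an independent soup. Apply \eqref{eq:SL-sum} and \eqref{eq:phi} to
\(\Sc_U\) for each such realization, and average. Using \eqref{eq:truncated}, we obtain
\[
 (1-M)\,\chi^{(m)}\le\frac Mh+(\Delta+1)\beta\,\Psi\,\chi^{(m-1)}.
\]
If \(c_1\) is small, then \(M\le\frac14\), and \((\Delta+1)\beta\Psi\le\frac14\) by
\eqref{eq:Psi}. Thus \(\chi^{(m)}\le\frac43M/h+\frac13\chi^{(m-1)}\). Since
\(\chi^{(0)}=1\), we conclude that \(\chi(\alpha)\le\chi(\lambda)\le2M/h\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix \(\alpha\in(\alpha_\sharp,\beta)\), so that \(\chi(\alpha)=\infty\). We may assume that
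\(M=M(\beta,h)\le c_1\min\{1,\beta-\alpha\}\), since otherwise the claim is immediate.
Choose \(K:=c_1(\beta-\alpha)/M\ge1\). The first two quantities in \eqref{eq:criterion} are
at most \(c_1\), so the third must exceed \(c_1\). By \eqref{eq:return},
\[
 c_1\le C\,\frac Mh\,K^{2-k/2}\le C'\,\frac{M^{k/2-1}}h ,
\]
where \(C'\) does not depend on \(h\). This is the required bound.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gamma}]
Take \(\beta=\frac12\) and put \(\varepsilon:=\frac12-\alpha\). By \eqref{eq:volume},
\(M\lesssim\sqrt h\). The third quantity in \eqref{eq:criterion} is then at most
\[
 C\,\frac{M^2}h\sum_{n>K}n^{2-d/2}\lesssim K^{3-d/2}.
\]
As \(d\ge7\), we can fix \(K=K(d)\) so that this is at most \(c_1\) for every \(h\). The
other two quantities are at most \(c_1\) when \(h=c\varepsilon^2\) with \(c=c(d)\) small.
Hence \(\chi(\alpha)\le2M/h\lesssim\varepsilon^{-1}\).
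\end{proof}

\subsection{The lower bound on the susceptibility}\label{sec:entropy}

Metric-graph soups of different intensities are mutually singular, even within one edge.
To compare them by relative entropy, we first describe the connections between vertices
with finitely many variables per site. Call an edge \emph{open} if it is covered by a chain
of loops. Two vertices are connected exactly when a path of open edges joins them.

Let \(L_x\) be the total local time of the soup at the vertex \(x\). It is the sum of the
contribution of the loops with \(n(\ell)\ge2\) and an independent Gamma variable \(Y_x\) of
shape \(\alpha\).

\begin{lemma}\label{lem:edges}
Let \(\alpha\in(0,1)\). Attach to each edge \(e\) of \(\Z^d\) an exponential variable
\(E_e\) and a Gamma variable \(Z_e\) of shape \(1-\alpha\), all independent and of unit
scale. There is a constant \(c_2=c_2(d)>0\) such that the set of open edges has the law of
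\[
 \bigl\{e=\{x,y\}:\ \text{a loop crosses }e,\ \text{ or }\ c_2L_xL_y\ge E_eZ_e\bigr\}.
\]
\end{lemma}

\begin{proof}
We use the description of the soup inside the edges given in~\cite[Section~2]{Lup16}
and~\cite{Lup18}. An edge is open exactly when the occupation field has no zero on it.
Given the discrete loops and the local times at the vertices, the fields on different edges
are independent. On an uncrossed edge \(\{x,y\}\), the field is a sum of three independent
squared Bessel bridges. Two have dimension zero and run from \(L_x\), respectively
\(L_y\), to zero at the opposite end. The third has dimension \(2\alpha\) and vanishes at
both ends.

By the decomposition of Pitman and Yor~\cite{PY82}, the \(2\alpha\)-dimensional squared
Bessel bridge from \(L_x\) to \(L_y\) is this sum plus a bridge of dimension \(4J\) from
zero to zero. Here \(J\) is an independent nonnegative integer with
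\[
 \Pp(J=0)=\frac{(z/2)^{\alpha-1}}{\mathsf\Gamma(\alpha)\,I_{\alpha-1}(z)},
 \qquad z^2/4=c_2L_xL_y ,
\]
where \(\mathsf\Gamma\) is Euler's function and \(c_2\) depends only on the normalization of
local time. The full bridge can have a zero only if \(J=0\), and it has no zero with
probability \(I_{1-\alpha}(z)/I_{\alpha-1}(z)\). So the uncrossed edge is closed with
probability
\[
 \mathsf\Gamma(\alpha)\,(z/2)^{1-\alpha}\bigl(I_{\alpha-1}(z)-I_{1-\alpha}(z)\bigr)
 =\frac{2\,(z/2)^{1-\alpha}K_{1-\alpha}(z)}{\mathsf\Gamma(1-\alpha)}
 =\Ee\bigl[e^{-z^2/(4Z_e)}\bigr].
\]
The last step is the standard integral representation of the Bessel function
\(K_{1-\alpha}\). The right-hand side equals \(\Pp(E_eZ_e>z^2/4)\).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gamma}]
Since \(\chi\ge1\), we may assume that \(\varepsilon=\frac12-\alpha\) is small. Explore the
cluster of \(o\) in the model of Lemma~\ref{lem:edges}, processing one vertex \(v\) at a
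time. At that step, reveal the following, if not yet known:
\begin{itemize}
\item the discrete loops that visit \(N(\{v\})\), with their local times;
\item the variables \(Y_x\) for \(x\in N(\{v\})\);
\item the variables \(E_e,Z_e\) for the edges at \(v\).
\end{itemize}
This determines which edges at \(v\) are open. Stop when \(n\) vertices have been processed
or the cluster is exhausted. The exploration takes \(\#\CC\wedge n\) steps and decides
whether \(\#\CC\ge n\).

Given the past, each step reveals a Poisson process whose intensity is the parameter times
a measure of bounded mass. It also reveals boundedly many Gamma variables, whose shapes
change by at most \(\varepsilon\) when the parameter goes from \(\frac12\) to \(\alpha\).
So each step has relative entropy at most \(C\varepsilon^2\). By the chain rule and
\eqref{eq:volume}, the law of the exploration at \(\frac12\) has relative entropy at most
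\[
 C\varepsilon^2\,\Ee_{1/2}[\#\CC\wedge n]\lesssim\varepsilon^2\sqrt n
\]
with respect to its law at \(\alpha\).

Put \(s:=\Pp_{1/2}(\#\CC\ge n)\) and \(t:=\Pp_\alpha(\#\CC\ge n)\le s\). The relative
entropy of a Bernoulli\((s)\) law with respect to a Bernoulli\((t)\) law is at least
\((s-t)^2/(2s)\). By the data processing inequality and \eqref{eq:volume},
\[
 (s-t)^2\lesssim s\,\varepsilon^2\sqrt n\lesssim s^2\varepsilon^2n .
\]
For \(n=\lfloor c\varepsilon^{-2}\rfloor\) with \(c=c(d)\) small, we get \(t\ge s/2\).
Therefore \(\chi(\alpha)\ge nt\gtrsim\sqrt n\gtrsim\varepsilon^{-1}\).
\end{proof}

\end{document}
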